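\documentclass[twoside,10pt]{article}

\usepackage{amsmath,latexsym,amssymb}

\def\demo{\noindent{\bf Proof. }}
\def\QED{\hfill$\square$}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cA}{{\mathcal A}}
\DeclareMathOperator{\depth}{depth}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title{\bf Cohen-Macaulayness of special \\ fiber rings via a splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $I$ be an ideal of a Noetherian local ring $(R,\m)$, with Rees
algebra $\cR$, and let $K$ be an $\m$-primary ideal. Corso, Ghezzi,
Polini and Ulrich proved that $\cR/K\cR$ is Cohen-Macaulay if it has
few relations of low degree and a general minimal reduction of $I$
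satisfies a colon condition. We give a short proof of their theorem in
full generality. The colon condition makes $\cR$ a direct summand,
over the subalgebra generated by the reduction, of the algebra defined
by the low degree equations of $\cR$. The theorem follows because
regular sequences remain regular on direct summands. The same argument
bounds the depth of the special fiber ring $\cR/\m\cR$ with no
restriction on the number of relations.
\end{abstract}

\section{Introduction}

\noindent Let $I$ be an ideal of a Noetherian local ring $(R,\m)$
whose residue field $k$ is infinite. We write
\[
\cR=\bigoplus_{j\geq 0} I^j \qquad\mbox{and}\qquad \cF=\cR/\m\cR
\]
for its {\it Rees algebra} and its {\it special fiber ring}. The
latter is the homogeneous coordinate ring of the closed fiber of the
blowup along $I$, and its dimension $\ell$ is the {\it analytic
spread} of $I$. An ideal $J\subset I$ is a {\it reduction} of $I$ if
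$I^{j+1}=JI^j$ for some $j\geq 0$. The smallest $j$ that occurs as $J$
runs through the $\ell$-generated reductions is the {\it reduction
number} $r$ of $I$.

Early results on the Cohen-Macaulayness of $\cF$, due to Huneke and
Sally \cite{HS}, Shah \cite{Sh}, and Cortadellas and Zarzuela
\cite{CZ1}, deal with ideals of reduction number one. H\"ubl and
Huneke \cite{HuHu} allowed $r$ to be arbitrary, for certain ideals of
height $\ell-1$ whose special fiber ring has no relations in degrees
$\leq r$. Corso, Ghezzi, Polini and Ulrich \cite[2.2]{CGPU} then found
a general criterion, which contains the theorem of H\"ubl and Huneke
and one of Heinzer and Kim \cite{HK}. It applies to $\cR/K\cR$ for any
$\m$-primary ideal $K$, and it has two hypotheses: a colon condition
in a single degree $t\geq r$, and a bound on the number of relations
in degrees $\leq t$. Later criteria rest on multiplicities \cite{Vi},
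on the structure of $\cF$ over a Noether normalization \cite{CZ2}, or
on residual intersections \cite{M}, and consequences of
\cite[2.2]{CGPU} have been carried over to modules \cite{C}. For the
criterion in its full generality, the original proof is the only one
we know of.

That proof has three stages. A double induction extends the colon
condition to all degrees $\geq t$, using it for every ordering of the
generators of the reduction. Next, a computation with Koszul relations
and a second double induction determine certain intersections with the
ideals $KI^j$. Finally, these formulas are combined to compute colon
ideals in $\cR/K\cR$.

\medskip

In Section 2 we replace all three stages by one statement,
Lemma~\ref{split}, which does not involve $K$. Let $B$ be the algebra
defined by the equations of $\cR$ of degree $\leq t$. The lemma says
that the natural map $B\twoheadrightarrow\cR$ splits as a map of
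modules over the subalgebra generated by the reduction. The section is
explicit, and it is checked by one induction on the degree, using one
ordering of the generators. A splitting survives reduction modulo $K$,
and the criterion follows at once (see Theorem~\ref{main}). In
Section 3 we record the depth estimate given by the same argument, and
illustrate the splitting by an example.

The induction in Lemma~\ref{split} is adapted from the theory of
$d$-sequences. It follows Raghavan's proof \cite{R} (see also
\cite[Section 5.5]{SH}) of the theorem of Huneke \cite{H} and Valla
\cite{Va} that $d$-sequences generate ideals of linear type. That
colon conditions on a reduction control the regularity and the
relation type of $\cR$ is known from the work of Trung \cite{T}; see
also Giral and Planas-Vilanova \cite{GP}. None of these results is
used below. The idea of starting with a regular sequence on the ring
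defined by the low degree relations, and the estimate for the depth of
that ring, are taken from \cite{CGPU}. What we add is the splitting
and its use to transfer the regular sequence.

\section{Cohen-Macaulayness of $\cR/K\cR$}

\noindent We begin with the splitting, which holds over any
commutative ring. Given elements $a_1,\ldots,a_\ell$ of $I$, we set
$\fa_i=(a_1,\ldots,a_i)$, so that $\fa_0=0$. A homogeneous element of
$\cR$ of degree $j$ is regarded as an element of $I^j\subset R$.

\begin{Lemma}\label{split}
Let $I$ be an ideal of a ring $R$, let $a_1,\ldots,a_\ell\in I$, and
let $t\geq 1$. Suppose that $I^{t+1}=\fa_\ell I^t$ and
\begin{equation}\label{colon}
(\fa_iI^{t-1}:a_{i+1})\cap I^t=\fa_iI^{t-1}
\qquad\mbox{for } 0\leq i\leq \ell-1.
\end{equation}
Let $\pi\colon B=\bigoplus_{j\geq0}B_j\to\cR$ be a homomorphism of
graded $R$-algebras that is bijective in degrees $\leq t$. Let
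$x_i\in B_1$ be the preimage of $a_i$, and let $C$ be the
$R[x_1,\ldots,x_\ell]$-submodule of $B$ generated by $B_0,\ldots,B_t$.
Then $\pi$ maps $C$ isomorphically onto $\cR$. Hence, as
$R[x_1,\ldots,x_\ell]$-modules,
\[
B=C\oplus\ker\pi\cong\cR\oplus\ker\pi .
\]
\end{Lemma}

\demo We abbreviate $x_1C_j+\cdots+x_iC_j$ to $(x_1,\ldots,x_i)C_j$.
By construction, $C_j=B_j$ for $j\leq t$ and
$C_j=(x_1,\ldots,x_\ell)C_{j-1}$ for $j>t$. Since
$I^{t+1}=\fa_\ell I^t$, it follows that $\pi(C)=\cR$. Injectivity is
given in degrees $\leq t$. In the other degrees it is the case $i=0$
of the following claim: for $j\geq t$, $u\in C_j$ and
$0\leq i\leq\ell$,
\begin{equation}\label{claim}
\pi(u)\in\fa_iI^{t-1}\quad\Longrightarrow\quad
u\in(x_1,\ldots,x_i)C_{j-1}.
\end{equation}

We prove (\ref{claim}) by induction on $j$. It holds for $j=t$ because
$\pi$ is bijective in degrees $t-1$ and $t$. Let $j>t$ and
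$\pi(u)\in\fa_iI^{t-1}$. Take the least $p\leq \ell$ with
$u\in(x_1,\ldots,x_p)C_{j-1}$, and suppose that $p>i$. Write
$u=v+x_pw$ with $v\in(x_1,\ldots,x_{p-1})C_{j-1}$ and $w\in C_{j-1}$.
Then
\[
a_p\pi(w)=\pi(u)-\pi(v)\in\fa_{p-1}I^{t-1}
\qquad\mbox{and}\qquad \pi(w)\in I^{j-1}\subset I^t,
\]
so $\pi(w)\in\fa_{p-1}I^{t-1}$ by (\ref{colon}). The induction
hypothesis gives $w\in(x_1,\ldots,x_{p-1})C_{j-2}$. Hence
$u=v+x_pw\in(x_1,\ldots,x_{p-1})C_{j-1}$, contrary to the choice of
$p$. \QED

\bigskip

We return to a Noetherian local ring $(R,\m)$ with infinite residue
field $k$. Fix minimal generators $f_1,\ldots,f_n$ of $I$ and an
$\m$-primary ideal $K$. Sending $T_j$ to $f_j$ gives presentations
\[
\cR=R[T_1,\ldots,T_n]/\cA, \qquad \cR/K\cR=S/Q,
\]
where $S=(R/K)[T_1,\ldots,T_n]$ and $Q=\cA S$. Let $\cA_{\leq t}$ and
$Q_{\leq t}$ be the ideals generated by the forms of degree $\leq t$
in $\cA$ and in $Q$, respectively. Then $Q_{\leq t}=\cA_{\leq t}S$.
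The minimal number of generators $\mu(Q_{\leq t})$ is what
\cite{CGPU} calls the number of homogeneous generating relations of
$\cR/K\cR$ in degrees $\leq t$. The depth of a graded ring is taken at
its homogeneous maximal ideal, where the Cohen-Macaulay property can
be tested.

As usual, elements $a_i=\sum_j\lambda_{ij}f_j$, $1\leq i\leq\ell$, are
{\it general} if the residue class of the matrix $(\lambda_{ij})$ lies
in a suitable dense open subset of $k^{\ell n}$. As in \cite{CGPU},
generality enters only through two standard facts. First, $\ell$
general elements are part of a minimal generating set of $I$ and
satisfy $I^{r+1}=\fa_\ell I^r$ \cite[8.6.6]{SH}. Second, on a standard
graded $k$-algebra of depth at least $e$, a sequence of $e$ general
linear forms is regular.

\begin{Theorem}[Corso, Ghezzi, Polini, Ulrich]\label{main}
With the notation above, let $\ell$ and $r$ be the analytic spread and
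the reduction number of $I$, let $t\geq\max\{1,r\}$, and let
$a_1,\ldots,a_\ell$ be general elements of $I$. The ring $\cR/K\cR$ is
Cohen-Macaulay provided that
\begin{itemize}
\item[$(a)$] $(\fa_iI^{t-1}:a_{i+1})\cap I^t=\fa_iI^{t-1}$ for
$0\leq i\leq\ell-1$, and
\item[$(b)$] $\mu(Q_{\leq t})\leq
\begin{cases}
2 & \mbox{if } K=\m \mbox{ and } n\geq\ell+2,\\
1 & \mbox{if } K=\m \mbox{ and } n=\ell+1,\\
0 & \mbox{if } K\neq\m.
\end{cases}$
\end{itemize}
\end{Theorem}

\demo Put $x_i=\sum_j\lambda_{ij}T_j$. We have $I^{t+1}=\fa_\ell I^t$
because $t\geq r$. Thus, by $(a)$, Lemma~\ref{split} applies to the
natural map from $B=R[T_1,\ldots,T_n]/\cA_{\leq t}$ onto $\cR$.
Tensoring with $R/K$ shows that
\begin{equation}\label{summand}
\cR/K\cR \ \mbox{ is a direct summand of } \ S/Q_{\leq t}
\ \mbox{ over } R[x_1,\ldots,x_\ell].
\end{equation}
Therefore, if $x_1,\ldots,x_\ell$ is a regular sequence on
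$S/Q_{\leq t}$, then it is one on $\cR/K\cR$. The latter ring has
dimension $\ell$, as $K$ is $\m$-primary, so it is then
Cohen-Macaulay.

It remains to see that $(b)$ makes the sequence regular on
$S/Q_{\leq t}$. If $K\neq\m$, this ring is $S$, and the $x_i$ are
variables of $S$ after a linear change of coordinates. Let $K=\m$ and
$c=\mu(Q_{\leq t})$. Then $c\leq\min\{2,n-\ell\}$: this is $(b)$ when
$n>\ell$, and when $n=\ell$ we have $Q=0$ because $\dim S/Q=n$. Now
$S/Q_{\leq t}$ has projective dimension at most $c$ over $S$. This is
clear for $c\leq1$. For $c=2$, dividing the two generators by their
greatest common divisor shows that $Q_{\leq t}$ is isomorphic to an
ideal generated by a regular sequence of length two. By the
Auslander-Buchsbaum formula, $\depth S/Q_{\leq t}\geq n-c\geq\ell$.
Hence the general linear forms $x_1,\ldots,x_\ell$ are a regular
sequence on $S/Q_{\leq t}$. \QED

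\section{The depth of $\cF$ versus the depth of $S/Q_{\leq t}$}

\noindent In this section $K=\m$, so that $S=k[T_1,\ldots,T_n]$ and
$\cF=S/Q$. Hypothesis $(b)$ played no role in (\ref{summand}), and
without it we still obtain an inequality.

\begin{Corollary}\label{depth}
In the setting of Theorem~\ref{main} with $K=\m$, assume only $(a)$.
Then
\[
\depth\cF\geq\min\{\ell,\ \depth S/Q_{\leq t}\}.
\]
In particular, $\cF$ is Cohen-Macaulay whenever $S/Q_{\leq t}$ is, for
instance when $Q_{\leq t}$ is generated by a regular sequence of any
length.
\end{Corollary}

\demo Let $e$ be the minimum on the right. The general linear forms
$x_1,\ldots,x_e$ are a regular sequence on $S/Q_{\leq t}$, hence on
$\cF$ by (\ref{summand}). The last assertion follows because
$\dim S/Q_{\leq t}\geq\dim\cF=\ell$. \QED

\bigskip

The splitting can be viewed as a form of division with remainder. In
general it is not multiplicative.

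\begin{Example}
{\rm Let $R=k[\![y,z]\!]$ and $I=(y^2,yz,z^2)$. The hypotheses of
Lemma~\ref{split} hold for $a_1=y^2$, $a_2=z^2$ and $t=1$, with $B$
the symmetric algebra of $I$. Here $Q=(T_2^2-T_1T_3)$ and
$Q_{\leq1}=0$. Modulo $\m$, the decomposition $B=C\oplus\ker\pi$
becomes
\[
k[T_1,T_2,T_3]=\bigl(k[T_1,T_3]+k[T_1,T_3]\,T_2\bigr)\oplus Q.
\]
The section sends an element of $\cF$ to its remainder on division by
$T_2^2-T_1T_3$, viewed as a monic polynomial in $T_2$. It is linear
over $k[T_1,T_3]$, but it sends the class of $T_2$ to $T_2$ and the
class of $T_2^2$ to $T_1T_3$.}
\end{Example}

\end{document}
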